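# A short proof of constant-factor approximation for socially fair clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghadiri, Singh and Vempala gave three constant-factor approximation algorithms for socially fair $(\ell_p,k)$-clustering with $m$ groups. Their proofs use iterative rounding, a theorem on matroid polytopes, and an extension of Li–Svensson sparsification. We derive all three results from one short rounding argument that needs none of these tools. The approximation factors and the running time for exactly $k$ centers improve as well.

## 1. Introduction

An instance consists of clients $C$ and facilities $F$ in an $n$-point metric space with distance $d$, an integer $k\le |F|$, an exponent $p\ge1$, and $m\ge 1$ groups. Group $s$ is an arbitrary weight function $w_s:C\to\mathbb R_{\ge0}$, so groups may overlap. The cost of a nonempty set of centers $S\subseteq F$ is

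$$\operatorname{cost}(S)=\max_{s\in[m]}\ \sum_{i\in C}w_s(i)\,d(i,S)^p .$$

Let $\mathrm{opt}$ be the least cost of a set of $k$ centers. Adding centers never increases the cost, so "at most $k$" and "exactly $k$" are interchangeable. We write $\mathrm{poly}$ for a polynomial in the input size.

### Previous results

The problem was introduced in [1, 2, 3]. Makarychev and Vakilian [4] gave a polynomial-time $e^{O(p)}\log m/\log\log m$-approximation. This dependence on $m$ is optimal under a complexity assumption [5]. Goyal and Jaiswal [6] gave a $(3^p+\varepsilon)$-approximation in time $(k/\varepsilon)^{O(k)}\mathrm{poly}$. For a single group, better factors are known, such as $(3^p+1)/2+\varepsilon$ [7].

For few groups and arbitrary $k$, the best results I know are those of Ghadiri, Singh and Vempala [8, Theorems 1.1 and 1.2]. I know of no other proof of them. The table compares them with the bounds proved here. Note that $5+2\sqrt6\approx9.899$ and $15+6\sqrt6\approx29.7$.

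| | Result of [8]: centers, factor, time | This paper: centers, factor, time |
|---|---|---|
| (a) | $k+m$, $\ (5+2\sqrt6)^p$, $\ \mathrm{poly}$ | $k+m-1$, $\ 8^p$, $\ \mathrm{poly}$ |
| (b) | $k$, $\ (15+6\sqrt6)^p$, $\ k^m\,\mathrm{poly}$ | $k$, $\ 10^p$, $\ k^{m-1}\mathrm{poly}$ |
| (c) | $k$, $\ (5+2\sqrt6+\varepsilon)^p$, $\ n^{2^{O(p)}m^2}$ | $k$, $\ 9^p$, $\ k^{8(m-1)}\mathrm{poly}$ |

### The result

**Theorem.** There are deterministic algorithms that find:

- **(a)** at most $k+m-1$ centers of cost at most $8^p\,\mathrm{opt}$, in polynomial time;
- **(b)** at most $k$ centers of cost at most $10^p\,\mathrm{opt}$, in time $k^{m-1}\mathrm{poly}$;
- **(c)** for any $\varepsilon>0$, at most $k$ centers of cost at most $(8+8\varepsilon)^p\,\mathrm{opt}$, in time $k^{(m-1)/\varepsilon}\mathrm{poly}$.

The last row of the table is part (c) with $\varepsilon=1/8$.

### What is borrowed and what is new

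We filter an LP solution and two-color a tree on the surviving clients, following Charikar, Guha, Tardos and Shmoys [9]. Makarychev and Vakilian [4] adapted this framework to fair clustering. They close centers of one color independently, with scaled-up probabilities. The subset lemma in Section 2 is the argument of [6], finished with Minkowski's inequality.

The new proof adds three things to this framework.

1. Centers of one color can be closed without affecting each other. We choose which to close using a vertex of a *box* cut by $m$ inequalities. The standard count of tight constraints shows that rounding loses fewer than $m$ centers. This replaces the iterative rounding in [8], whose purpose is to reach a matroid version of the same count.
2. If filtering leaves many more than $k$ centers, closing a slightly larger fraction of them absorbs the rounding loss. Otherwise, exhaustive search is fast. This dichotomy replaces sparsification and the conversion procedure in [8].
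3. We filter with a distance that includes both clients' distances to $F$. This lets us allow $F\ne C$ without increasing the constant.

The only nonelementary fact used is that an optimal vertex of a bounded linear program can be found in polynomial time.

## 2. The theorem follows from one proposition

We assume $k\ge2$, since for $k=1$ we can try every facility. As in [8], we treat $p$-th powers as exact. For integer $p$ and rational data and $\varepsilon$, every number the algorithm needs is rational.

For $v\in\mathbb R^C$ define

$$\|v\|=\max_{s\in[m]}\Big(\sum_{i\in C}w_s(i)|v_i|^p\Big)^{1/p}.$$

This is monotone on nonnegative vectors, and it satisfies the triangle inequality by Minkowski's inequality. Write $d_S=(d(i,S))_{i\in C}$, so that $\operatorname{cost}(S)=\|d_S\|^p$. Put $\lambda=\mathrm{opt}^{1/p}$.

**Proposition.** Let $\varepsilon\ge0$ and $\gamma=4(1+\varepsilon)$. In polynomial time one can find nonempty sets $S\subseteq U\subseteq F$ with

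$$\|d_U\|\le\gamma\lambda,\qquad \|d_S\|\le2\gamma\lambda,\qquad |S|<k+m-\varepsilon\,(|U|-k).$$

**Subset lemma.** Let $t\ge0$. Given a nonempty $V\subseteq F$ with $|V|\le k+t$, one can find in time $k^t\,\mathrm{poly}$ a set $T\subseteq V$ with $|T|\le k$ and $\|d_T\|\le\|d_V\|+2\lambda$.

*Proof.* We may assume $|V|=k+t>k$. Let $T$ be the cheapest $k$-subset of $V$. Since $k\ge 2$, the number of subsets to try is $\prod_{j=1}^t(1+k/j)\le2k^t$.

Let $O$ be an optimal solution. Form $T'$ by replacing each point of $O$ with a nearest point of $V$. If $o\in O$ is nearest to client $i$, then

$$d(i,T')\le d(i,o)+d(o,V)\le 2d(i,o)+d(i,V).$$

Some $k$-subset of $V$ contains $T'$, so $\|d_T\|\le\|d_{T'}\|\le2\lambda+\|d_V\|$. ∎

**Proof of the Theorem.**

(a) Apply the Proposition with $\varepsilon=0$. It gives $|S|\le k+m-1$ and $\|d_S\|\le8\lambda$.

(b) Apply the subset lemma to the set from (a).

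(c) Apply the Proposition with the given $\varepsilon$. If $|U|-k\ge(m-1)/\varepsilon$, then $|S|<k+1$, and we return $S$. Otherwise, apply the subset lemma to $U$. This takes time $k^{(m-1)/\varepsilon}\mathrm{poly}$ and gives $\|d_T\|\le(\gamma+2)\lambda\le2\gamma\lambda$. In both cases the cost is at most $(2\gamma)^p\mathrm{opt}=(8+8\varepsilon)^p\mathrm{opt}$. ∎

## 3. Proof of the Proposition

### Step 1. Solve the natural LP and filter

Let $(x,y)$ minimize $\max_s\sum_{i\in C,\,j\in F}w_s(i)\,d(i,j)^p\,x_{ij}$ subject to

$$\sum_{j\in F}x_{ij}=1\quad(i\in C),\qquad 0\le x_{ij}\le y_j,\qquad \sum_{j\in F}y_j\le k .$$

Put $r_i=\big(\sum_jx_{ij}\,d(i,j)^p\big)^{1/p}$. The LP is a relaxation, so $\|r\|\le\lambda$.

Let $f(i)$ be a facility nearest to client $i$, and let $\delta_i=d(i,f(i))$. Then $\delta_i\le r_i$. For clients $a,b$ define

$$\rho(a,b)=\delta_a+d(a,b)+\delta_b .$$

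This is an upper bound on both $d(a,f(b))$ and $d(f(a),f(b))$.

Start with $R=\emptyset$ and scan the clients in nondecreasing order of $r_i$. If some $a\in R$ has $\rho(i,a)\le\gamma r_i$, set $\sigma(i)=a$. Otherwise add $i$ to $R$ and set $\sigma(i)=i$. By construction,

$$r_{\sigma(i)}\le r_i\quad\text{and}\quad d\big(i,f(\sigma(i))\big)\le\gamma r_i\qquad\text{for all } i\in C, \tag{1}$$

$$\rho(a,b)>\gamma\max(r_a,r_b)\qquad\text{for distinct } a,b\in R. \tag{2}$$

Let $U=f(R)$. By (1), $\|d_U\|\le\gamma\lambda$. If $|R|\le k$, take $S=U$ and we are done. So assume $e:=|R|-k>0$. For $a\in R$ put

$$L_a=\min_{b\in R\setminus\{a\}}\rho(a,b),\qquad z_a=\Big(\frac{\gamma r_a}{L_a}\Big)^p .$$

By (2), $L_a>\gamma r_a\ge4\delta_a$, and so $0\le z_a<1$. Think of $L_a$ as the detour caused by closing $f(a)$, and of $z_a$ as the fraction of $f(a)$ that we can afford to close.

### Step 2. The affordable fractions have a large sum

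We claim that

$$\sum_{a\in R}z_a\ \ge\ 2(1+\varepsilon)\,e. \tag{3}$$

For $a\in R$ let $B_a=\{j\in F: d(a,j)<L_a/2-\delta_a\}$. These sets are disjoint, because a point of $B_a\cap B_b$ with $a\neq b$ would give $\rho(a,b)<(L_a+L_b)/2\le\rho(a,b)$.

Fix $a$, and let $q=\min\{\tfrac12,\ \sum_{j\notin B_a}x_{aj}\}$. The probability distribution $(x_{aj})_{j\in F}$ has a part of mass $q$ at distance at least $L_a/2-\delta_a>0$ from $a$. The remaining mass, $1-q\ge q$, is at distance at least $\delta_a$. By convexity of $t\mapsto t^p$,

$$r_a^p\ \ge\ q\,(L_a/2-\delta_a)^p+q\,\delta_a^p\ \ge\ 2q\,(L_a/4)^p .$$

Hence

$$q\ \le\ \frac{z_a}{2(1+\varepsilon)^p}\ \le\ \frac{z_a}{2(1+\varepsilon)}\ <\ \frac12 .$$

Since $q<\frac12$, it equals the whole mass outside $B_a$. Therefore

$$\sum_{j\in B_a}y_j\ \ge\ \sum_{j\in B_a}x_{aj}\ =\ 1-q\ \ge\ 1-\frac{z_a}{2(1+\varepsilon)} .$$

Summing over the disjoint sets $B_a$ gives $k\ge|R|-\sum_a z_a/(2(1+\varepsilon))$, which is (3).

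### Step 3. Choose which centers may be closed

Take a minimum spanning tree of the complete graph on $R$ with edge lengths $\rho$. Each $a\in R$ has a tree neighbor $\pi(a)$ with $\rho(a,\pi(a))=L_a$. Otherwise we could shorten the tree by adding a shortest edge at $a$ and deleting the other edge at $a$ on the resulting cycle.

Properly two-color the tree, and let $X$ be a color class carrying at least half of $\sum_a z_a$. Using (3),

$$\sum_{a\in X}z_a\ge(1+\varepsilon)\,e,\qquad\text{and}\qquad \pi(a)\notin X\ \text{ for all } a\in X. \tag{4}$$

### Step 4. Close centers using a vertex of a small LP

Find an optimal vertex $u$ of the following LP: maximize $\sum_{a\in X}u_a$ over $u\in[0,1]^X$, subject to

$$\sum_{i:\ \sigma(i)\in X}w_s(i)\,L_{\sigma(i)}^p\,u_{\sigma(i)}\ \le\ \gamma^p\|r\|^p\qquad(s=1,\dots,m). \tag{5}$$

Let $Z=\{a\in X:u_a=1\}$, and output $S=f(R\setminus Z)$. This set is nonempty because $X\ne R$.

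**Size of $S$.** The point $(z_a)_{a\in X}$ is feasible, because $L_{\sigma(i)}^p\,z_{\sigma(i)}=(\gamma r_{\sigma(i)})^p\le(\gamma r_i)^p$ by (1). So $\sum_a u_a\ge(1+\varepsilon)e$ by (4).

A vertex has $|X|$ linearly independent tight constraints, and at most $m$ of them come from (5). So at most $m$ coordinates of $u$ lie strictly between $0$ and $1$, and their sum is less than $m$. Thus $|Z|>(1+\varepsilon)e-m$, and

$$|S|\ \le\ k+e-|Z|\ <\ k+m-\varepsilon e\ \le\ k+m-\varepsilon\,(|U|-k).$$

**Cost of $S$.** Put $v_i=L_{\sigma(i)}$ if $\sigma(i)\in Z$, and $v_i=0$ otherwise. Since $u=1$ on $Z$, constraint (5) gives $\|v\|\le\gamma\|r\|$.

Consider a client $i$, and let $a=\sigma(i)$. If $a\notin Z$, then $f(a)\in S$. If $a\in Z$, then $f(\pi(a))\in S$ by (4), and $d(f(a),f(\pi(a)))\le\rho(a,\pi(a))=L_a$. In both cases (1) gives $d(i,S)\le\gamma r_i+v_i$. Hence

$$\|d_S\|\le\gamma\|r\|+\|v\|\le2\gamma\lambda .$$

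The algorithm consists of two linear programs, one greedy scan and one spanning tree computation, so it runs in polynomial time. ∎

## 4. Comparison with the original proof

For parts (a) and (b), the proof in [8] splits facilities and rounds distances to a geometric scale. It then solves a sequence of LPs while shrinking balls and replacing representatives, and bounds distances along chains of replacements. Finally it invokes a theorem on extreme points of matroid polytopes with side constraints. Here the representatives are chosen once, each client makes at most one detour, and the polytope is a box with $m$ side constraints.

For part (c), [8] needs three further components:

- a multi-group version of the sparsification of Li and Svensson [10] (Lemma 3.2 of [8]);
- an approximation scheme for a min–max selection problem (Lemma 4.1 of [8]);
- a procedure that converts $k+m$ centers to $k$ centers on sparse instances (Lemma 4.2 of [8]).

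Here all three are replaced by the term $-\varepsilon(|U|-k)$ in the Proposition. That term comes from filtering with $\gamma=4(1+\varepsilon)$ in place of $\gamma=4$.
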